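\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_{(p)}}
\newcommand{\Lp}{\Lambda_{(p)}}
\newcommand{\ps}{\mathsf{p}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\Large\bf Smith normal forms of character tables of the}\\[5pt]
{\Large\bf symmetric groups with restricted cycle lengths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
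\end{center}

\begin{abstract}
We compute the Smith normal form of the $r$-regular character table of
$S_n$ for every integer $r\ge2$. Its determinant is due to Olsson, and
Bessenrodt, Olsson and Stanley found the Smith normal form for prime $r$.
Our formula applies more generally to the classes whose cycle lengths lie
in an arbitrary set $T$. The proof uses congruences for Witt vectors. The
same method gives the invariant factors of the Cartan matrix attached to
any $T$, which extends Evseev's theorem on the
K\"ulshammer--Olsson--Robinson conjecture. We also treat singular tables,
sections and spin characters. In particular, the spin conjecture of
Bessenrodt, Olsson and Stanley is proved, after a necessary correction,
and extended from odd primes to all odd $r$.
\end{abstract}

\section{Introduction}

The $r$-regular character table of $S_n$ is a square integral matrix whose
columns correspond to the classes with no cycle length divisible by $r$.
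Bessenrodt, Olsson and Stanley \cite{BOS} gave a direct evaluation of its
determinant and found its Smith normal form for prime $r$. They asked for
the Smith normal form for general $r$, and for versions for spin
characters, sections and blocks.

Section~\ref{reg} answers the first question. The set of non-multiples of
$r$ turns out to play no special role: one formula covers every set $T$ of
permitted cycle lengths. In Section~\ref{cartan} we find the Smith normal
form of the generalized Cartan matrix, again for every $T$. For the
non-multiples of $r$ this gives a short proof of the conjecture from
\cite{KOR} that was settled by Evseev \cite{Ev}. Section~\ref{further}
deals with the singular table, with sections, and with the regular and
singular spin tables. We do not obtain a block version, and we end with an
example that shows the difficulty.

\section{The Smith normal form of the regular character table}\label{reg}

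Let $n\ge1$ and $r\ge2$, and let $\P$ be the set of partitions of $n$. A
partition $\mu$ has $\ell(\mu)$ parts, $m_i(\mu)$ of which equal $i$. As in
\cite{BOS} we put
$$a_\mu=\prod_i i^{m_i(\mu)},\qquad b_\mu=\prod_i m_i(\mu)!,\qquad
z_\mu=a_\mu b_\mu .$$
The set $R\subseteq\P$ consists of the partitions with all multiplicities
less than $r$, and $C\subseteq\P$ of those with no part divisible by $r$.
By Glaisher's theorem $|R|=|C|$. Submatrices of the character table
$\X=(\chi^\lambda(\mu))$ are specified by their sets of rows and columns,
so $\X_{RC}$ is the regular character table.

For an integral matrix $Y$ with independent columns, $\S(Y)$ is its Smith
normal form with the zero rows omitted. We write $\S(d_\mu\mid\mu\in\Q)$
for the Smith normal form of the diagonal matrix with entries $d_\mu$. A
subscript $p$ or $p'$ means that $p$-parts or $p'$-parts are taken, and
similarly for sets of primes. The letter $p$ always denotes a prime, and
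$\ord_p$ is the $p$-adic valuation.

Let $T$ be any set of positive integers, and let $C_T=C_T(n)$ be the set of
partitions of $n$ with all parts in $T$. For $\mu\in C_T$ define
$$e_T(\mu)=\prod_{i\in T}\ \prod_{p}\ \prod_{k\ge1,\ ip^k\in T}
p^{\fl{m_i(\mu)/p^k}} .$$
Without the condition $ip^k\in T$ this would be Legendre's formula for
$b_\mu$. If $T$ is the set of non-multiples of $r$, then $C_T=C$, the
condition reads $r\nmid ip^k$, and we write $e_r(\mu)$ for $e_T(\mu)$.

\begin{theorem}\label{main}
For every set $T$ of positive integers,
$$\S(\X_{\P C_T})=\S(e_T(\mu)\mid\mu\in C_T).$$
Moreover, for every $r\ge2$,
$$\S(\X_{RC})=\S(e_r(\mu)\mid\mu\in C).$$
\end{theorem}

For example, let $n=r=4$. On $(1^4),(2,1^2),(2^2),(3,1)$ the values of
$e_4$ are $12,2,1,1$, so the invariant factors of $\X_{RC}$ are $1,1,2,12$.

The formula $|\det\X_{RC}|=\prod_{\mu\in C}a_\mu$ is due to Olsson
\cite{Ols}, with other proofs in \cite{BOS} and \cite{MY}. We do not use
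it, and it will reappear in the course of the proof. For prime $r$ we have
$e_r(\mu)=(b_\mu)_{r'}$, and the second assertion is then the theorem
of \cite{BOS}. For general $r$ the following partial statement was proposed
there.

\begin{corollary}
If $\pi$ is the set of prime divisors of $r$, then
$$\S(\X_{RC})_{\pi'}=\S(b_\mu\mid\mu\in C)_{\pi'}.$$
\end{corollary}

\textbf{Proof.} If $p\nmid r$ and $r\nmid i$, then $r\nmid ip^k$ for all
$k$. Hence $e_r(\mu)_p=(b_\mu)_p$ for $\mu\in C$. $\ \Box$

\medskip

Bessenrodt and Olsson \cite{BO12} computed the determinant of the part of
$\X$ indexed by partitions with bounded parts. We obtain its invariant
factors.

\begin{corollary}
If $T=\{1,\dots,k\}$, then $\S(\X_{C_TC_T})=\S(e_T(\mu)\mid\mu\in C_T)$.
\end{corollary}

\textbf{Proof.} By \cite[Theorem 3.3]{BO12}, every row of $\X_{\P C_T}$ is
an integral combination of the rows of $\X_{C_TC_T}$. $\ \Box$

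\medskip

We prove Theorem~\ref{main} one prime at a time. The Smith normal form
describes the quotient of two lattices of symmetric functions. We compute
their index, and then construct a basis of the smaller lattice whose
members are so divisible in the larger one that the whole index is
accounted for. That is, we use the following observation on lattices
$L\subseteq L'$ of the same rank over the localization $\zp$.
\begin{quote}
$(*)$ Suppose that $(F_\mu)$ is a basis of $L$, that
$F_\mu\in p^{E_\mu}L'$ with $E_\mu\ge0$, and that
$\prod p^{E_\mu}=|L':L|$. Then $(p^{-E_\mu}F_\mu)$ is a basis of $L'$, and
$L'/L\cong\bigoplus\zz/p^{E_\mu}\zz$.
\end{quote}

Let $\Lambda$ be the ring of symmetric functions over $\zz$. Our notation
is that of \cite{Mac}, except that power sums are written $\ps_\mu$. A
superscript $n$ on a graded module denotes its component of degree $n$. The
ring endomorphism $f\mapsto f[\ps_j]$ of $\Lambda$ raises each variable to
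the $j$th power; it sends $\ps_i$ to $\ps_{ij}$.

Fix $p$ and $T$, and put
$$\Lp=\zp\otimes\Lambda,\quad V=\qq[\ps_i\mid i\in T],\quad
\Psi=\zp[\ps_i\mid i\in T],\quad A=V\cap\Lp .$$
Since $\ps_\mu=\sum_\lambda\chi^\lambda(\mu)s_\lambda$, the cokernel of
$\X_{\P C_T}$ over $\zp$ is $\Lp^n/\Psi^n$. Its torsion subgroup is
$A^n/\Psi^n$, and this is the group to be determined.

We use the classical connection between $\Lambda$ and Witt vectors (see
\cite{Haz}). Define $w_d\in\Lambda$ by
$\prod_{d\ge1}(1-w_dt^d)^{-1}=\sum_{i\ge0} h_it^i$. The $w_d$ generate
$\Lambda$ freely, and logarithmic differentiation gives
$\ps_i=\sum_{d\mid i}d\,w_d^{i/d}$. From now on $j$ runs over the positive
integers prime to $p$. With $x_{j,s}=w_{p^s}[\ps_j]$ we have
\begin{equation}\label{ghost}
\ps_{jp^b}=\sum_{s=0}^b p^s x_{j,s}^{\,p^{b-s}} .
\end{equation}
Modulo rational combinations of products of elements of positive degree,
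$x_{j,s}\equiv p^{-s}\ps_{jp^s}\equiv jw_{jp^s}$. Thus $x_{j,s}-jw_{jp^s}$
is an integral polynomial in the $w_d$ with $d<jp^s$, and the $x_{j,s}$
generate $\Lp$ freely over $\zp$.

When $j$ is fixed we abbreviate $g_b=\ps_{jp^b}$. For $0\le s\le b$, we say
that $f\in\Lp$ has \emph{type} $(s,b)$ if it is homogeneous of degree
$jp^b$ and $f\equiv x_{j,s}^{\,p^{b-s}}$ modulo $p\Lp$. The next lemma is a
variant of the usual integrality argument for Witt vectors. It allows gaps
between the $n_s$.

\begin{lemma}\label{witt}
Let $t\ge0$ and $0\le n_0<\dots<n_{t-1}<b$, and let $f_s$ have type
$(s,n_s)$ for $s<t$. Then
$$p^{-t}\Bigl(g_b-\sum_{s<t}p^sf_s^{\,p^{b-n_s}}\Bigr)$$
has type $(t,b)$.
\end{lemma}

\textbf{Proof.} If $f\equiv f'$ modulo $p$, then
$f^{p^k}\equiv (f')^{p^k}$ modulo $p^{k+1}$. As $s+b-n_s\ge t$, we get
$p^sf_s^{\,p^{b-n_s}}\equiv p^sx_{j,s}^{\,p^{b-s}}$ modulo $p^{t+1}$. Now
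subtract from (\ref{ghost}). $\ \Box$

\medskip

For fixed $j$ and a set $S=\{n_0<n_1<\cdots\}$ of non-negative integers,
define $y_0^S,y_1^S,\ldots$ recursively by
\begin{equation}\label{ydef}
g_{n_t}=\sum_{s\le t}p^s\,(y_s^S)^{p^{n_t-n_s}} .
\end{equation}
By Lemma~\ref{witt}, $y_t^S$ has type $(t,n_t)$. Also,
$y_t^S-p^{-t}g_{n_t}$ is a rational polynomial in
$g_{n_0},\dots,g_{n_{t-1}}$. Put
$$K_j=\{k\ge0\mid jp^k\in T\}=\{k_0<k_1<\cdots\},\qquad
y_{j,s}=y_s^{K_j};$$
the dependence of $k_s$ on $j$ is suppressed. For $\mu\in C_T$, let $y_\mu$
be the product with one factor $y_{j,s}$ for each part $jp^{k_s}$ of $\mu$.

We also need a familiar count (compare \cite[Section 4]{BO12}). Let
$N(d)=\sum_{t\ge1}|C_T(n-td)|$. For $i\in T$, exactly $|C_T(n-im)|$ members
of $C_T$ have at least $m$ parts $i$. Therefore
\begin{equation}\label{count}
\sum_{\mu\in C_T}\fl{m_i(\mu)/q}=N(iq)\qquad(i\in T,\ q\ge1).
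\end{equation}

\begin{proposition}\label{index}
The $y_\mu$ with $\mu\in C_T$ form a basis of $A^n$, and
$$\ord_p|A^n:\Psi^n|=\sum_j\ \sum_{a,b\in K_j,\ a<b}N(jp^b)
=\sum_{\mu\in C_T}\ord_p e_T(\mu).$$
\end{proposition}

\textbf{Proof.} We have $y_\mu=p^{-\delta(\mu)}\ps_\mu$ plus a combination
of $\ps_\nu$ with $\nu\in C_T$ and $\ell(\nu)>\ell(\mu)$, where
$\delta(\mu)=\sum_{j,s}s\,m_{jp^{k_s}}(\mu)$. So the $y_\mu$ form a basis
of $V^n$. Modulo $p\Lp$ they are distinct monomials in the $x_{j,s}$, hence
linearly independent. It follows that they form a basis of $A^n$ and that
$\ord_p|A^n:\Psi^n|=\sum_\mu\delta(\mu)$. By (\ref{count}) this equals
$\sum_{j,s}sN(jp^{k_s})$, which is the first equality. The second is
(\ref{count}) with $i=jp^a$ and $q=p^{b-a}$. $\ \Box$

\medskip

If $T$ is closed under taking divisors, then $k_s=s$ and
$\delta(\mu)=\ord_pa_\mu$. Together with Lemma~\ref{basic} below, this
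already gives Olsson's determinant.

The divisible elements come from the next lemma. We use it with $c=0$ in
this section and with $c>0$ in the next.

\begin{lemma}\label{divide}
Let $U\subseteq W$ be $\zp$-subalgebras of $\qq\otimes\Lambda$. Let $c\ge0$
and $D\ge1$ be integers, and let $0=d_0<d_1<\cdots$ be a finite or infinite
sequence of integers. Suppose that $v_t\in W$ is homogeneous of degree
$Dp^{d_t}$ and that
$$\alpha_t:=p^c\sum_{s\le t}p^sv_s^{\,p^{d_t-d_s}}\in U
\quad\mbox{for all }t.$$
Put $E(m)=cm+\sum_{t\ge1}\fl{m/p^{d_t}}$. Then for each $m\ge0$ there is an
element $F_m\in U\cap p^{E(m)}W$, homogeneous of degree $Dm$, such that
modulo $pU$:
\begin{enumerate}
\item[(i)] $F_m\equiv\alpha_0^m$ if $c>0$ or if the sequence has only one
term;
\item[(ii)] $F_m\equiv\alpha_0^{m-qh}(\alpha_0^q-\alpha_1)^h$ otherwise,
where $q=p^{d_1}$ and $h=\fl{m/q}$.
\end{enumerate}
\end{lemma}

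\textbf{Proof.} Let $E_t=cp^{d_t}+\sum_{0<u\le t}p^{d_t-d_u}$ and
$\beta_t=p^{E_t}v_t$. Then $\beta_0=\alpha_0$. For $t\ge1$, solving the
definition of $\alpha_t$ for $v_t$ gives
$$\beta_t=p^{c(p^{d_t}-1)+\gamma_{0t}}\,\alpha_t
-\sum_{s<t}p^{\gamma_{st}}\beta_s^{\,p^{d_t-d_s}},\qquad
\gamma_{st}=\sum_{s<u\le t}(p^{d_t-d_u}-1).$$
Here $\gamma_{st}\ge0$, with equality exactly for $s=t-1$. By induction all
$\beta_t$ lie in $U$. Furthermore
$\beta_t\equiv-\beta_{t-1}^{\,p^{d_t-d_{t-1}}}$ modulo $pU$, except when
$t=1$ and $c=0$, in which case $\beta_1=\alpha_1-\alpha_0^q$.

Expand $m=\sum_t\delta_tp^{d_t}$ greedily, starting with the largest
power. Then $\sum_{t\ge u}\delta_tp^{d_t-d_u}=\fl{m/p^{d_u}}$ for all $u$,
and so $\sum_t\delta_tE_t=E(m)$. For a suitable sign,
$F_m=\pm\prod_t\beta_t^{\delta_t}$ has the stated properties. $\ \Box$

\medskip

To pass to the square table we need the fact, known from \cite{KOR}, that
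$R$ labels a basic set. We include a proof, since the triangularity will be
used again.

\begin{lemma}\label{basic}
On the classes in $C$, each $\chi^\lambda$ is an integral combination of
the $\chi^\rho$ with $\rho\in R$ and $\rho\ge\lambda$ in dominance order.
\end{lemma}

\textbf{Proof.} Let $\lambda\notin R$, say $\lambda=\tau\cup(k^r)$. For the
conjugate partitions we have $\lambda'=\tau'+(r^k)$. The monomial symmetric
function $m_{(r^k)}=m_{(1^k)}[\ps_r]$ lies in the ideal $J$ of
$\qq\otimes\Lambda$ generated by $\ps_r,\ps_{2r},\ldots$. The product
$m_{(r^k)}s_{\tau'}$ equals $s_{\lambda'}$ plus an integral combination of
$s_\kappa$ with $\kappa<\lambda'$. The involution
$s_\kappa\mapsto s_{\kappa'}$ preserves $J$, so $J$ contains an element
$s_\lambda+\sum_{\rho>\lambda}c_\rho s_\rho$ with $c_\rho\in\zz$. The
corresponding generalized character vanishes on $C$. Now use downward
induction on $\lambda$. $\ \Box$

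\medskip

\textbf{Proof of Theorem~\ref{main}.} Let $i=jp^{k_a}\in T$ and
$S=\{k_a,k_{a+1},\ldots\}\subseteq K_j$. Apply Lemma~\ref{divide} with
$$U=\zp[g_b\mid b\in S],\quad W=A,\quad c=0,\quad d_t=k_{a+t}-k_a,\quad
v_t=y_t^S .$$
By (\ref{ydef}) we have $\alpha_t=g_{k_{a+t}}\in U$. Call the resulting
elements $F_{i,m}$, and put $F_\mu=\prod_{i\in T}F_{i,m_i(\mu)}$ for
$\mu\in C_T$. Then $F_\mu\in\Psi^n\cap e_T(\mu)A^n$. By (i) and (ii),
$F_\mu$ is congruent modulo $p\Psi$ to $\ps_\mu$ plus a combination of
$\ps_\nu$ with $\ell(\nu)<\ell(\mu)$. Hence the $F_\mu$ form a basis of
$\Psi^n$. Proposition~\ref{index} and $(*)$ now give
$$A^n/\Psi^n\cong\bigoplus_{\mu\in C_T}\zz/e_T(\mu)_p\zz .$$
As $p$ was arbitrary, the first assertion follows. The second follows
because $\S(\X_{RC})=\S(\X_{\P C})$ by Lemma~\ref{basic}. $\ \Box$

\section{Smith normal forms of generalized Cartan matrices}\label{cartan}

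Consider the generalized characters of $S_n$ that vanish outside the
classes in $C_T$. The Gram matrix $\mathcal{C}_T$ of a $\zz$-basis of this
lattice is the generalized Cartan matrix of these classes (see
\cite{KOR,Ev}). Its Smith normal form does not depend on the basis.

Given $p$ and $j$, let $L_j=\{l_0<l_1<\cdots\}$ be the complement of $K_j$
in the non-negative integers. For each $s$ such that both $k_s$ and $l_s$
exist, put
$$M_s=\max(k_s,l_s),\qquad c_s=M_s-2s,\qquad
q_s(\mu)=\fl{m_{jp^{k_s}}(\mu)/p^{M_s-k_s}} .$$
The $M_s$ increase strictly. Also $c_s\ge1$, because $\{0,\dots,M_s\}$ has
at least $2s+2$ elements. For $\mu\in C_T$ define
$$\vartheta_T(\mu)=\prod_p\ \prod_j\ \prod_s\
p^{c_sq_s(\mu)}\,(q_s(\mu)!)_p .$$
Only finitely many factors differ from $1$.

\begin{theorem}\label{cart}
For every set $T$ of positive integers,
$$\S(\mathcal{C}_T)=\S(\vartheta_T(\mu)\mid\mu\in C_T).$$
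\end{theorem}

The closest earlier result is the following special case. It was
conjectured in \cite[Conjecture 6.4]{KOR} and proved by Evseev \cite{Ev},
following partial results of Bessenrodt and Hill \cite{BH}. Evseev also
proves a refinement for blocks. His reduction to partitions into powers of
$p$ corresponds to our separate treatment of each $j$.

\begin{corollary}[Evseev]
Let $T$ be the set of non-multiples of $r$. Put $r_h=r/\gcd(r,h)$, and let
$\pi_h$ be the set of primes dividing $r_h$. Then $\mathcal{C}_T$ is
equivalent to the diagonal matrix with entries
$$\prod_{h\ge1}r_h^{\fl{m_h(\mu)/r}}\,(\fl{m_h(\mu)/r}!)_{\pi_h},
\qquad\mu\in C.$$
\end{corollary}

\textbf{Proof.} Write $r=p^kr'$ with $p\nmid r'$. If $r'\nmid j$, then
$L_j$ is empty. If $r'\mid j$, then $K_j=\{0,\dots,k-1\}$, so $M_s=k+s$ and
$c_s=k-s$ for $s<k$. Writing $jp^s=r'h$, we get
$$\vartheta_T(\mu)_p=\prod_{h:\ \ord_ph<k}p^{(k-\ord_ph)t_h}(t_h!)_p,
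\qquad t_h=\fl{m_{r'h}(\mu)/p^k}.$$
The $p$-part of the entry in the statement is the same expression with
$t_h=\fl{m_h(\mu)/r}$. For either definition, the number of $\mu\in C$ with
$t_h\ge\tau_h$ for all these $h$ is $|C_T(n-r\sum h\tau_h)|$. So the two
families $(t_h)$ have the same distribution on $C$. $\ \Box$

\medskip

Another known case is that in which $T$ omits a single number $k$. There
the problem amounts to finding the integral Smith normal form of the
operator $k\frac{\partial}{\partial\ps_k}\ps_k$, which follows from work of
Cai and Stanley \cite{CS} and of Nie (reported in \cite{St}).

For the proof of Theorem~\ref{cart} we fix $p$ again. Let
$\phi:\qq\otimes\Lambda\to V$ be the ring homomorphism that fixes $\ps_i$
for $i\in T$ and annihilates the other $\ps_i$. It is the orthogonal
projection onto $V$. Put $B=\phi(\Lp)$, a ring containing $A$. The lattice
$\Lp^n$ is self-dual and has $A^n$ as a direct summand, so $B^n$ is the
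dual lattice of $A^n$. Hence the cokernel of $\mathcal{C}_T$ over $\zp$ is
$B^n/A^n$. The next two propositions supply the hypotheses of $(*)$.

\begin{proposition}\label{cindex}
We have $\ord_p|B^n:A^n|=\sum_{\mu\in C_T}\ord_p\vartheta_T(\mu)$.
\end{proposition}

\textbf{Proof.} The Gram determinant of the $\ps_\mu$, $\mu\in C_T$, is
$\prod z_\mu$. By (\ref{count}) its valuation is
$$\sum_j\sum_{a\in K_j}\Bigl(aN(jp^a)+\sum_{b>a}N(jp^b)\Bigr)
=\sum_j\sum_{a\in K_j}\ \sum_{b\ge0,\ b\ne a}N(jp^{\max(a,b)}).$$
To obtain the valuation for $A^n$ we subtract $2\ord_p|A^n:\Psi^n|$. By
Proposition~\ref{index} this removes the terms with $b\in K_j$, so
$$\ord_p|B^n:A^n|=\sum_j\ \sum_{a\in K_j,\ b\in L_j}N(jp^{\max(a,b)}).$$
For given $j$, collect the pairs $(k_t,l_u)$ with $\min(t,u)=s$. All of
them have maximum at least $M_s$, and each integer $b>M_s$ is the maximum
of exactly one. Suppose that $M_s=k_s$; the other case is symmetric. Then
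$L_j$ has $M_s-s$ elements below $M_s$, and $M_s-2s$ of them have index
$u\ge s$. So $M_s$ is the maximum of exactly $c_s$ pairs. The pairs
collected therefore contribute $c_sN(jp^{M_s})+\sum_{b>M_s}N(jp^b)$. By
(\ref{count}) this equals
$\sum_\mu\bigl(c_sq_s(\mu)+\ord_p(q_s(\mu)!)\bigr)$. $\ \Box$

\begin{proposition}\label{cdiv}
Fix $j$, and suppose that $k_s$ and $l_s$ exist. For each $m\ge0$ there is
an element $F_{j,s,m}\in A\cap p^{c_sm}m!\,B$, homogeneous of degree
$mjp^{M_s}$, with
$$F_{j,s,m}\equiv y_{j,s}^{\,mp^{M_s-k_s}}\pmod{pA}.$$
\end{proposition}

\textbf{Proof.} We use induction on $s$. Write $M=M_s$ and $d=M-s=s+c_s$.
For each $b\ge M$ we construct two approximations $H_b$ and $G_b$ to $g_b$.

For $a<s$, the element $u_a=F_{j,a,1}$ lies in $A\cap p^{c_a}B$ and has
type $(a,M_a)$. Put
$$H_b=\sum_{a<s}p^au_a^{\,p^{b-M_a}} .$$
By Lemma~\ref{witt}, $p^{-s}(g_b-H_b)$ has type $(s,b)$. Since
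$$a+c_ap^{b-M_a}\ge a+c_a+b-M_a=b-a>b-s,$$
we have $H_b\in p^{b-s+1}B$. Choose $\tilde H_b\in p^{b-s+1}\Lp$,
homogeneous of degree $jp^b$, with $\phi(\tilde H_b)=H_b$.

One of $K_j,L_j$ contains $M$, and it has $s$ elements below $M$. Let $S$
be the other one. It has $d$ elements $n_0<\dots<n_{d-1}$ below $M$. Put
$$G_b=\sum_{a<d}p^a(y_a^S)^{p^{b-n_a}} .$$
By Lemma~\ref{witt}, $g_b-G_b\in p^d\Lp$. We have $\phi(G_b)=\eta G_b$,
where $\eta=1$ if $S=K_j$ and $\eta=0$ if $S=L_j$. Likewise
$\phi(g_b)=\epsilon_bg_b$, where $\epsilon_b=1$ if $b\in K_j$ and
$\epsilon_b=0$ otherwise. The choice of $S$ ensures that
$\epsilon_M-\eta=\pm1$.

Now define $f_0,f_1,\ldots$ recursively by
\begin{equation}\label{fdef}
p^d\sum_{a\le t}p^af_a^{\,p^{t-a}}=g_b-G_b-(\epsilon_b-\eta)\tilde H_b,
\qquad b=M+t .
\end{equation}
Then $f_t$ has type $(d+t,M+t)$. This follows by induction on $t$, on
applying Lemma~\ref{witt} to $y_0^S,\dots,y_{d-1}^S,f_0,\dots,f_{t-1}$ and
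noting that $\tilde H_b\in p^{d+t+1}\Lp$. In particular $v_t=\phi(f_t)$
lies in $B$. Apply $\phi$ to (\ref{fdef}) and divide by $p^s$. The result
is
$$\alpha_t:=p^{c_s}\sum_{a\le t}p^av_a^{\,p^{t-a}}
=(\epsilon_b-\eta)\,\frac{g_b-H_b}{p^s}+\eta\,\frac{g_b-G_b}{p^s}.$$
The left side lies in $V$ and the right side in $\Lp$, so $\alpha_t\in A$.
As $d>s$, the last term is divisible by $p$. Hence, for a suitable sign,
$\pm\alpha_0$ has type $(s,M)$. So does $y_{j,s}^{\,p^{M-k_s}}$, and the
difference of these two elements lies in $A\cap p\Lp=pA$.

Finally apply Lemma~\ref{divide}(i) with $U=A$, $W=B$, $c=c_s$ and $d_t=t$.
Here $E(m)=c_sm+\ord_p(m!)$, and we may take $F_{j,s,m}=\pm F_m$.
$\ \Box$

\medskip

\textbf{Proof of Theorem~\ref{cart}.} In the monomial $y_\mu$, replace the
factor $y_{j,s}^{\,q_s(\mu)p^{M_s-k_s}}$ by $F_{j,s,q_s(\mu)}$, for all
$j,s$ for which $M_s$ is defined. The new product lies in
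$A^n\cap\vartheta_T(\mu)B^n$ and is congruent to $y_\mu$ modulo $pA$. These
products therefore form a basis of $A^n$, and the theorem follows from
Proposition~\ref{cindex} and $(*)$. $\ \Box$

\section{Singular, sectional and spin character tables}\label{further}

Let $R'=\P\setminus R$ and $C'=\P\setminus C$. Up to sign, the singular
table $\X_{R'C'}$ has determinant $\prod_{\mu\in C'}b_\mu$ \cite{Ols,BOS}.
An $r$-section of $S_{n+k}$ consists of the classes $\mu\cup\nu$,
$\mu\in C$, where $\nu$ is a fixed partition of $k$ into multiples of $r$.

\begin{theorem}\label{sing}
\begin{enumerate}
\item[(i)] If $\Q\subseteq\P$ is closed under replacing $p$ equal parts by
their sum, then $\S(\X_{\P\Q})_p=\S(b_\mu\mid\mu\in\Q)_p$.
\item[(ii)] For every $r\ge2$ we have
$\S(\X_{R'C'})=\S(b_\mu\mid\mu\in C')$.
\item[(iii)] Let $\nu$ be any partition of $k$. The columns $\mu\cup\nu$,
$\mu\in C_T$, of the character table of $S_{n+k}$ form a matrix with Smith
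normal form $\S(e_T(\mu)\mid\mu\in C_T)$. The square matrix
$(\chi^{\lambda+(k)}(\mu\cup\nu))_{\lambda\in R,\,\mu\in C}$ has Smith
normal form $\S(e_r(\mu)\mid\mu\in C)$.
\end{enumerate}
\end{theorem}

We shall use the duality of basic sets from \cite[Section 2]{BO12} in the
following form. Let
$\bigl(\begin{smallmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}
\end{smallmatrix}\bigr)$ be a real square matrix with non-zero orthogonal
columns, where $Y_{11}$ is square. Then
\begin{equation}\label{dual}
Y_{21}=DY_{11}\quad\Longrightarrow\quad Y_{12}=-D^tY_{22},
\end{equation}
and in this case $Y_{11}$ and $Y_{22}$ are invertible. Indeed, $Y_{11}$ is
invertible because the first group of columns is independent. The identity
then follows from $Y_{11}^tY_{12}+Y_{21}^tY_{22}=0$, and it shows in turn
that $Y_{22}$ is invertible.

\medskip

\textbf{Proof of Theorem~\ref{sing}.} (i) Take for $T$ the set of all
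positive integers in the proof of Theorem~\ref{main}. The $F_\mu$ form a
basis of $\Psi^n$, and the $F_\mu/b_\mu$ form a basis of $\Lp^n$. Since
$F_{i,m}$ is a homogeneous polynomial in
$\ps_i,\ps_{ip},\ps_{ip^2},\ldots$, each $F_\mu$ with $\mu\in\Q$ lies in
the $\zp$-span of the $\ps_\rho$, $\rho\in\Q$. These $F_\mu$ span a direct
summand of $\Psi^n$ of rank $|\Q|$, so they form a basis of that span. This
gives (i).

(ii) The set $C'$ satisfies the hypothesis of (i) for every $p$. By
Lemma~\ref{basic} and (\ref{dual}), $\S(\X_{R'C'})=\S(\X_{\P C'})$.

(iii) For any partition $\kappa$ of $n+k$ we have
$$\chi^\kappa(\mu\cup\nu)=\sum_{\tau\in\P,\ \tau\subseteq\kappa}
\chi^{\kappa/\tau}(\nu)\,\chi^\tau(\mu),$$
with integers $\chi^{\kappa/\tau}(\nu)$. If $\kappa=\lambda+(k)$, then only
$\tau\ge\lambda$ occur, and $\tau=\lambda$ has coefficient $1$. So the rows
of the first matrix span the same lattice as those of $\X_{\P C_T}$. By
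Lemma~\ref{basic}, the second matrix is the product of an integral
unitriangular matrix and $\X_{RC}$. Now apply Theorem~\ref{main}.
$\ \Box$

\bigskip

We turn to the double cover of $S_n$; see \cite{HH} for its spin
characters. Let $\D$ and $\O$ consist of the partitions of $n$ with
distinct parts and with odd parts, respectively. The reduced spin character
table is the integral matrix
$Z=(\gen{\lambda}(\sigma_\mu))_{\lambda\in\D,\,\mu\in\O}$, with Schur's
choice of class representatives $\sigma_\mu$. Put $k_\mu=\ord_2b_\mu$.

For odd $r$ let $\D_r=\D\cap C$ and $\O_r=\O\cap C$, with complements
$\D_r'$ in $\D$ and $\O_r'$ in $\O$. Glaisher's bijection between $\D$ and
$\O$ shows that $|\D_r|=|\O_r|$. (For even $r$ every class in $\O$ is
$r$-regular, so there is nothing new to consider.)

\begin{theorem}\label{spin}
For every odd $r\ge3$,
\begin{align*}
\S(Z_{\D_r\O_r})&=\S(2^{\fl{k_\mu/2}}\mid\mu\in\O_r)\cdot
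\S(e_r(\mu)\mid\mu\in\O_r)_{2'},\\
\S(Z_{\D_r'\O_r'})&=\S(2^{\fl{k_\mu/2}}\mid\mu\in\O_r')\cdot
\S(b_\mu\mid\mu\in\O_r')_{2'}.
\end{align*}
\end{theorem}

The case $r>n$ was proved in \cite{BOS}. For an odd prime $r=p$ the first
formula becomes
$$\S(Z_{\D_p\O_p})=\S(2^{\fl{k_\mu/2}}\mid\mu\in\O_p)\cdot
\S(b_\mu\mid\mu\in\O_p)_{\{2,p\}'} .$$
This is the conjecture at the end of \cite{BOS}, except that the last
subscript is printed as $2'$ in the arXiv version. The change is necessary:
for $n=p=3$ the table has the single entry $\gen{2,1}(1)=1$, while
$b_{(1^3)}=6$.

For the proof we recall some facts on Schur's $Q$-functions
\cite[III.8]{Mac}, \cite{HH}. Let $\Gamma=\qq[\ps_1,\ps_3,\ldots]$, with
the scalar product
$[\ps_\mu,\ps_\nu]=2^{-\ell(\mu)}z_\mu\delta_{\mu\nu}$. For $\lambda$ with
distinct parts, $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$ is $m_\lambda$ plus
an integral combination of lower monomial functions. Thus the $P_\lambda$
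form a $\zz$-basis of $\Gamma\cap\Lambda$. The functions
$\tilde Q_\lambda=2^{-\ell(\lambda)/2}Q_\lambda$ are orthonormal. By the
Pfaffian formula for $Q_\lambda$ and the identity
$Q_{(a,b)}=Q_aQ_b+2\sum_{i=1}^b(-1)^iQ_{a+i}Q_{b-i}$, they are polynomials
over $\zz[\sqrt2]$ in the functions
$$\tilde Q_m=2^{-1/2}\sum_{\mu}2^{\ell(\mu)}z_\mu^{-1}\ps_\mu\qquad(m\ge1),$$
where $\mu$ runs over the partitions of $m$ into odd parts. Finally, let
$\varepsilon(\lambda)\in\{0,1\}$ be the parity of $n-\ell(\lambda)$. Schur's
character formula reads
\begin{equation}\label{schur}
2^{\ell(\mu)/2}\ps_\mu=\sum_{\lambda\in\D}
2^{\varepsilon(\lambda)/2}\gen{\lambda}(\sigma_\mu)\,\tilde Q_\lambda
\qquad(\mu\in\O).
\end{equation}

Let $\Omega$ be the $\zz[\sqrt2]$-span of the $\tilde Q_\lambda$ of all
degrees. The powers of $2$ in the next lemma were found by Bessenrodt and
Olsson \cite{BO00}. We give an argument that also yields the first part.

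\begin{lemma}\label{two}
\begin{enumerate}
\item[(i)] $\Omega$ is a ring, and it is stable under $f\mapsto f[\ps_r]$
for odd $r$.
\item[(ii)] The matrix
$Y=(2^{-\fl{k_\mu/2}}\gen{\lambda}(\sigma_\mu))_{\lambda\in\D,\,\mu\in\O}$
is integral and has odd determinant.
\end{enumerate}
\end{lemma}

\textbf{Proof.} For $\mu$ with odd parts, $\beta(\mu)=\ell(\mu)-k_\mu$ is
the total number of ones in the binary expansions of the $m_i(\mu)$. Let
$\Omega'$ be the span of the $\hat\ps_\mu=2^{\beta(\mu)/2}\ps_\mu$ over the
discrete valuation ring $\zz_{(2)}[\sqrt2]$. This is a ring, since
$\beta(\mu\cup\nu)\le\beta(\mu)+\beta(\nu)$. It contains each $\tilde Q_m$,
in which $\hat\ps_\mu$ has coefficient $2^{(\beta(\mu)-1)/2}$ times a unit.
Hence $\zz_{(2)}\otimes\Omega\subseteq\Omega'$. In each degree both
lattices are self-dual, the second because
$[\hat\ps_\mu,\hat\ps_\mu]=2^{-k_\mu}z_\mu$ is odd. So they are equal.

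Part (i) may be checked after localizing at each prime. At $2$ it is clear
from the basis $\hat\ps_\mu$. At an odd prime, $\Omega$ is spanned by
$\Gamma\cap\Lambda$, which has both properties.

By (\ref{schur}), the transition matrix between our two bases of
$(\Omega')^n$ is
$$\hat Y=\bigl(2^{(\varepsilon(\lambda)-k_\mu)/2}
\gen{\lambda}(\sigma_\mu)\bigr).$$
Its entries are integral, so
$\ord_2\gen{\lambda}(\sigma_\mu)\ge(k_\mu-1)/2$, and $Y$ is integral. Its
determinant is a unit, so some term in the expansion of the determinant is
a product of units. An entry can be a unit only if
$\varepsilon(\lambda)\equiv k_\mu$ modulo $2$. Thus there are as many
$\lambda$ with $\varepsilon(\lambda)=1$ as there are $\mu$ with $k_\mu$
odd. It follows that $\det Y=\det\hat Y$, which proves (ii). $\ \Box$

\medskip

We can now compare any set of columns of $Z$ with the same columns of $\X$.

\begin{proposition}\label{compare}
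For every $\Q\subseteq\O$,
$$\S(Z_{\D\Q})=\S(2^{\fl{k_\mu/2}}\mid\mu\in\Q)\cdot\S(\X_{\P\Q})_{2'} .$$
\end{proposition}

\textbf{Proof.} The $2$-part is given by Lemma~\ref{two}(ii). By
(\ref{schur}), the coefficient of $P_\lambda$ in $\ps_\mu$ is
$$2^{(\ell(\lambda)+\varepsilon(\lambda)-n)/2}\,
\gen{\lambda}(\sigma_\mu)\,2^{(n-\ell(\mu))/2},$$
and both exponents are integers. Over $\zz[1/2]$, therefore, $Z_{\D\Q}$ is
equivalent to the matrix expressing the $\ps_\mu$, $\mu\in\Q$, in the
$P_\lambda$. The $P_\lambda$ form a basis of a direct summand of
$\Lambda^n$, so that matrix has the same invariant factors as $\X_{\P\Q}$.
$\ \Box$

\medskip

It remains to select the rows. For prime $r$, Brunat and Gramain \cite{BG}
used perfect isometries to show that $\D_r$ labels a basic set of spin
characters. The following direct argument applies to all odd $r$.

\begin{proposition}\label{spinbasic}
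Let $r\ge3$ be odd. Every row of $Z_{\D\O_r}$ is an integral combination of
the rows of $Z_{\D_r\O_r}$, and every row of $Z_{\D\O_r'}$ is an integral
combination of the rows of $Z_{\D_r'\O_r'}$.
\end{proposition}

\textbf{Proof.} Extend $Q_\alpha$ to sequences $\alpha$ of positive
integers by antisymmetry, and ignore a final entry $0$. For odd $k$,
Morris' rule (see \cite[III.8, Example 11]{Mac}) takes the form
\begin{equation}\label{morris}
\ps_kQ_\alpha=\sum_sQ_{(\alpha_1,\ldots,\alpha_s+k,\ldots)}
+\frac12\sum_{i=0}^{(k-1)/2}(-1)^iQ_{(\alpha,\,k-i,\,i)} .
\end{equation}
Let $w(\alpha)$ be the sum of the entries of $\alpha$ that are divisible by
$r$. By (\ref{morris}), multiplication by $\ps_{rk}$ increases $w$ by at
most $rk$. Let $\rho$ have distinct parts, none divisible by $r$, and let
$r\nu$ denote $(r\nu_1,r\nu_2,\ldots)$. The terms of
$\ps_{rk}Q_{(\rho,r\nu)}$ in which $w$ increases by exactly $rk$ arise from
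the expansion of $\ps_kQ_\nu$ on replacing each $Q_\gamma$ by
$Q_{(\rho,r\gamma)}$; here we use $(-1)^{ri}=(-1)^i$.

By induction on the number of power sum factors, and linearity, every
$f=\sum_\nu c_\nu Q_\nu$ of degree $m$ therefore satisfies
$$f[\ps_r]\,Q_\rho=\sum_\nu c_\nu Q_{(\rho,r\nu)}
+(\mbox{terms with }w<rm).$$
Now let $\lambda=\rho\cup r\nu\in\D_r'$, so that $\nu$ is not empty. Taking
$f=\tilde Q_\nu$ gives
$$\tilde Q_\nu[\ps_r]\,\tilde Q_\rho=\pm\tilde Q_\lambda
+\sum_{w(\kappa)<w(\lambda)}d_\kappa\tilde Q_\kappa ,$$
where $d_\kappa\in\zz[\sqrt2]$ by Lemma~\ref{two}(i). The left side is
orthogonal to $\ps_\mu$ for all $\mu\in\O_r$.

Let $\tilde Z=(2^{\varepsilon(\lambda)/2}\gen{\lambda}(\sigma_\mu))$. By
(\ref{schur}) and induction on $w(\lambda)$, we obtain
$\tilde Z_{\D_r'\O_r}=D\tilde Z_{\D_r\O_r}$ for a matrix $D$ over
$\zz[\sqrt2]$. The columns of $\tilde Z$ are orthogonal, so (\ref{dual})
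gives $\tilde Z_{\D_r\O_r'}=-D^t\tilde Z_{\D_r'\O_r'}$. Rescaling the rows,
we find
$$Z_{\D_r'\O_r}=D_1Z_{\D_r\O_r},\qquad Z_{\D_r\O_r'}=D_2Z_{\D_r'\O_r'},$$
where $D_1$ and $D_2$ have entries in $2^{-1/2}\zz[\sqrt2]$. These entries
are also rational, because the two square tables are invertible over $\qq$.
Since $\qq\cap2^{-1/2}\zz[\sqrt2]=\zz$, they are integers. $\ \Box$

\medskip

\textbf{Proof of Theorem~\ref{spin}.} By Propositions~\ref{compare} and
\ref{spinbasic}, we need only the odd parts of $\S(\X_{\P\O_r})$ and
$\S(\X_{\P\O_r'})$. We have $\O_r=C_T$, where $T$ is the set of odd
non-multiples of $r$, and $e_T(\mu)=e_r(\mu)_{2'}$ for $\mu\in\O_r$. So
Theorem~\ref{main} gives the first formula. The set $\O_r'$ satisfies the
hypothesis of Theorem~\ref{sing}(i) for every odd $p$, which gives the
second. $\ \Box$

\bigskip

\textbf{Remark.} Proposition~\ref{compare}, combined with
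Theorems~\ref{main} and \ref{sing}(iii), also gives the Smith normal form
for the columns of $Z$ with cycle lengths in any set of odd numbers, and
for the columns of $Z$ in any $r$-section.

\medskip

\textbf{Remark.} The question about blocks in \cite{BOS} remains. The rows
of $\X_{RC}$ in one $r$-block form a matrix that is in general not square.
Unlike the Cartan invariants, its invariant factors are not determined by
the weight of the block. For $r=2$, the principal blocks of $S_4$ and $S_5$
both have weight $2$, and the matrices are
$$\begin{pmatrix}1&1\\3&0\end{pmatrix}\qquad\mbox{and}\qquad
\begin{pmatrix}1&1&1\\5&-1&0\end{pmatrix},$$
with invariant factors $1,3$ and $1,1$. A formula for blocks would thus
have to involve the core. It would also be interesting to know whether
Proposition~\ref{cdiv} has a graded analogue that applies to the graded
Cartan matrices studied in \cite{ET}.

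\end{document}
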